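\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Few squares for large matrices]
{Few squares suffice in Hilbert's 17th Problem \\ for large matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{12D15, 11E25, 11E39, 14P05, 15A54}

\keywords{Hilbert's 17th problem, sums of squares, positive semidefinite matrix,
Pfister's bound, real field}

\begin{abstract}
A positive semidefinite matrix $A$ of real polynomials in $m\geq 2$ variables is known to be a sum of $2^m$ squares of symmetric matrices of rational functions. We prove that $m+1$ squares suffice when the values of $A$, including their limits up to scaling, have rank at least $2^{m+6}$. Three squares suffice if, in addition, the trace is comparable to a square. Both numbers are optimal, and both are smaller than the number needed for scalars. With no hypothesis on the rank, $A$ is a single square plus a positive semidefinite matrix of rank $O(2^m)$, which is again optimal. Over an arbitrary real field with Pythagoras number $p$, ten squares suffice for every matrix of size at least $10p+6$ that is comparable to the identity.
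\end{abstract}

\maketitle

Our aim is the following theorem. Here a \textit{square} always means the square of a symmetric matrix, and two nonnegative functions are \textit{comparable} if each is at most a constant multiple of the other. For a nonzero positive semidefinite polynomial matrix $A$, let $\rho(A)$ be the least rank of a matrix in the closure of
\[ \{A(x)/\tr A(x) : x\in\mathbb R^m,\ A(x)\neq 0\}. \]

\begin{theorem}\label{main}
Let $m\geq 2$, and let $A\neq 0$ be a symmetric matrix over $\mathbb R[x_1,\ldots,x_m]$ that is positive semidefinite at every point of $\mathbb R^m$. The following hold over $\mathbb R(x_1,\ldots,x_m)$.
\begin{enumerate}
\item[(a)] $A$ is the sum of one square and a positive semidefinite matrix of rank at most $12\cdot 2^m$.
\item[(b)] If $\rho(A)\geq 2^{m+6}$, then $A$ is a sum of $m+1$ squares.
\item[(c)] If $\rho(A)\geq 2^{m+6}$ and $\tr A$ is comparable to a sum of $k\geq 3$ squares of rational functions, then $A$ is a sum of $k$ squares.
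\end{enumerate}
\end{theorem}

For instance, suppose that the entries of $A$ have degree at most $2d$, and that the homogenization of $A$ in degree $2d$ has rank at least $2^{m+6}$ everywhere on the unit sphere. This covers the whole interior of the cone of positive semidefinite matrices of that degree and of any size $n\geq 2^{m+6}$. Then $\rho(A)\geq 2^{m+6}$ and $\tr A$ is comparable to $(1+x_1^2+\cdots+x_m^2)^d$. So $A$ is a sum of $m+1$ squares, and of three squares if $d$ is even. These numbers should be compared with the classical bound for scalars \cite{pfister}.

\begin{theorem}[Pfister]\label{pf}
In a field of transcendence degree $m$ over $\mathbb R$, every sum of squares is a sum of $2^m$ squares.
\end{theorem}

That $A$ is a sum of some number of squares is due to Gondard and Ribenboim \cite{gondard} and to Procesi and Schacher \cite{procesi}. Hillar and Nie \cite{hn} gave a constructive proof, valid over any real field $F$, in which the squares lie in $F[A]$. Applying Theorem \ref{pf} to the fields of which $F[A]$ is a product gives $2^m$ squares. We know of no earlier bound that improves as the matrix grows. Since some nonnegative polynomials need $m+2$ squares \cite{cassels,cep}, Theorem \ref{main} shows that large matrices can need fewer squares than scalars. Short factorizations $A=Y^TY$ with $Y$ rectangular are studied in \cite{blop,frs,hs}, but these do not count symmetric squares.

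The examples at the end show that the rank in (a) is optimal up to a constant factor, that $m+1$ is optimal in (b), and that (c) is optimal for every $k$ from $3$ to $m+1$. They also show that (c) is false for $k=2$ and that a hypothesis on $\rho(A)$ is needed. We do not determine the least threshold that can replace $2^{m+6}$, but we show that a threshold $o(2^m)$ would improve the order of Pfister's bound for polynomials.

We need some terminology. Let $F$ be a \textit{real} field, that is, one that can be ordered. Inequalities in $F$ are understood to hold in every ordering, so $f\geq 0$ means that $f$ is a sum of squares. A \textit{space} is a finite-dimensional $F$-vector space with a symmetric bilinear form such that $(v,v)>0$ for $v\neq 0$. The space $F^n$ carries the standard form, embeddings are isometric, and $\langle a_1,\ldots,a_n\rangle$ denotes a diagonal form. Self-adjoint operators are called \textit{symmetric}. For two such operators, $S\leq T$ means that $(Sv,v)\leq (Tv,v)$ for all $v$. We write $S\asymp T$ if $c^{-1}T\leq S\leq cT$ for a positive integer $c$. Diagonalizing forms shows that these relations persist over every real closure of $F$, where the spectral theorem is available. Over $\mathbb R(x_1,\ldots,x_m)$ they agree with the pointwise relations, by Artin's theorem. Note also that Theorem \ref{main} applies to matrices of rational functions, since multiplying $A$ by the square of a denominator changes nothing.

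We use freely Witt cancellation for quadratic and hermitian forms; see \cite{lam,scharlau} for the basic theory. Parts (b) and (c) come from the following weighted statement.

\begin{theorem}\label{weighted}
Let $F=\mathbb R(x_1,\ldots,x_m)$, and let $A$ be a symmetric matrix over $F$. Suppose that $P\leq A\leq cI$, where $c$ is a positive integer and $P$ is an orthogonal projection of rank at least $48\cdot 2^m$. Then for all $a,b>0$ in $F$ there are symmetric matrices $X,Y,Z$ over $F$ with
\[ A=X^2+aY^2+bZ^2. \]
\end{theorem}

Let us deduce (c). Write $\tr A\asymp\lambda=(u,u)$ with $u\in F^k$. Lemma \ref{generic}(ii) below gives a projection $P$ of rank $\rho(A)-m\geq 48\cdot 2^m$ such that $P\leq A/\lambda\leq cI$, once $u$ has been multiplied by a small constant. As $k\geq 3$, there are nonzero $v,w\in F^k$ such that $u,v,w$ are pairwise orthogonal. Apply Theorem \ref{weighted} to $A/\lambda$ with $a=(v,v)/\lambda$ and $b=(w,w)/\lambda$. Then
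\[ \sum_{i=1}^k (u_iX+v_iY+w_iZ)^2=\lambda\,(X^2+aY^2+bZ^2)=A. \]
Part (b) is a special case, because $\tr A$ is always comparable to a sum of $m+1$ squares by Lemma \ref{generic}(i).

The elementary half of our argument works over every real field, the setting of \cite{hn}, and for matrices of every size.

\begin{theorem}\label{general}
Let $F$ be a real field. Let $p$ be the least number such that every $f\asymp 1$ in $F$ is a sum of $p$ squares, and suppose that $p$ is finite. Let $\ell(n)$ be the least number such that every symmetric $n\times n$ matrix $A\asymp I$ over $F$ is a sum of $\ell(n)$ squares. Then
\[ \frac pn\leq \ell(n)\leq \frac{4p}{n}+\log_2 n+6 \]
for all $n$, and $\ell(n)\leq 10$ for $n\geq 10p+6$.
\end{theorem}

Of course, $p$ is at most the \textit{Pythagoras number} of $F$, the number of squares needed for all sums of squares. The lower bound shows that the threshold $10p+6$ has the right order for every such field.

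We start with four lemmas over an arbitrary real field $F$. The first is Newton's method for square roots.

\begin{lemma}\label{newton}
Let $T\asymp I$ be a symmetric operator and let $\varepsilon>0$ be rational. There is $S\in F[T]$ with $S\asymp I$ and $0\leq S^2-T\leq\varepsilon(T-I)^2$.
\end{lemma}

\begin{proof}
Put $S_0=(I+T)/2$ and $S_{j+1}=(S_j+TS_j^{-1})/2$. By induction, $S_j\asymp I$. The errors $E_j=S_j^2-T$ satisfy $E_0=(T-I)^2/4$ and $E_{j+1}=E_j^2S_j^{-2}/4$. Since $0\leq E_j\leq S_j^2$, we have $E_{j+1}\leq E_j/4$. Take $S=S_j$ with $j$ large.
\end{proof}

The next lemma is the source of the savings: two squares represent any bounded positive operator, provided that it is accompanied by a large enough identity block.

\begin{lemma}\label{absorb}
Let $T$ be an invertible symmetric operator on a space $U$, with $0\leq T\leq cI$ for a positive integer $c$. There is a symmetric operator $D\asymp T$ with the following property. Let $a>0$, and let $U'$ be $U$ equipped with the form $a^{-1}(Du,v)$. If $U'$ embeds in a space $W$, then
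\[ T\oplus I_W=X^2+aY^2 \]
for symmetric operators $X,Y$ on $U\perp W$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{newton} to $I+T$ with $\varepsilon=c^{-2}$. We obtain $S\asymp I$ in $F[T]$ such that $E=S^2-I-T$ satisfies $0\leq E\leq c^{-2}T^2$, and hence $E^2\leq T$. In $F[T]$, set
\[ X_1=\frac{2T+E}{2S},\qquad X_2=\frac{2I+E}{2S},\qquad D=\frac{4T-E^2}{4S^2}. \]
Then $D\asymp T$, and expanding gives
\begin{equation}\label{pair}
X_1^2+D=T,\qquad X_2^2+D=I.
\end{equation}
An embedding of $U'$ is a linear map $J:U\to W$ with $aJ^*J=D$. Define $X$ and $Y$ by
\[ \begin{array}{lll}
Xu=X_1u,\quad & X(Ju)=JX_2u,\quad & Xw=w,\\[2pt]
Yu=Ju, & Y(Ju)=J^*Ju, & Yw=0,
\end{array} \]
for $u\in U$ and for $w\in W$ orthogonal to $JU$. The operator $Y$ is symmetric, having off-diagonal blocks $J$ and $J^*$. So is $X$, because $X_2$ commutes with $J^*J$. Finally, $aY^2u=Du$ and $aY^2(Ju)=JDu$, so the claim follows from (\ref{pair}).
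\end{proof}

We also need a symmetric form of Pfister's well-known matrix construction.

\begin{lemma}\label{scalar}
If $N$ is a power of $2$ and $f$ is a sum of $N$ squares in $F$, then $fI_N$ is a square. In particular, if $f\neq 0$, the $N$-dimensional form $\langle f,\ldots,f\rangle$ is isometric to $F^N$.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Otherwise write $f=f_1+f_2$, where by induction $f_iI_{N/2}=S_i^2$ with $S_i$ symmetric. If $f_2=0$, use $S_1\oplus S_1$. If not, use
\[ \begin{bmatrix} S_1 & S_2\\ S_2 & -f_2^{-1}S_2S_1S_2\end{bmatrix}. \qedhere \]
\end{proof}

\begin{lemma}\label{unit}
Suppose that every $f\asymp 1$ in $F$ is a sum of $N$ squares, where $N$ is a power of $2$. Then a space of dimension $l$ with a Gram matrix $G\asymp I$ embeds in $F^{\,l+N\lceil l/N\rceil}$.
\end{lemma}

\begin{proof}
The space is isometric to $\langle\theta_1,\ldots,\theta_l\rangle$, where the $\theta_i\asymp 1$ are the quotients of consecutive leading principal minors of $G$. Dividing by squares supplied by Lemma \ref{newton}, we may assume that $|\sqrt{\theta_i}-1|\leq 1/(2l)$ in every real closure. Consider the product over all choices of signs
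\[ \mu=-\prod\bigl(l-1\pm\sqrt{\theta_1}\pm\cdots\pm\sqrt{\theta_l}\,\bigr). \]
It is an integer polynomial in the $\theta_i$, so it lies in $F$. In every real closure, one factor lies in $[-3/2,-1/2]$ and the others lie in $[1/2,2l]$. Thus $\mu\asymp 1$.

Fix $i$. The factors containing $+\sqrt{\theta_i}$ have product $\alpha+\beta\sqrt{\theta_i}$, where $\alpha,\beta$ are integer polynomials in $\theta_1,\ldots,\theta_l$, and the other factors have product $\alpha-\beta\sqrt{\theta_i}$. Therefore $\theta_i\beta^2=\alpha^2+\mu$. This forces $\beta\neq 0$, so $\langle 1,\mu\rangle$ represents $\theta_i$. Our space thus embeds in the sum of $l$ copies of $\langle 1,\mu\rangle$. By Lemma \ref{scalar}, the $l$ copies of $\langle\mu\rangle$ embed in $F^{N\lceil l/N\rceil}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $fI_n$ is a sum of $k$ squares, a diagonal entry shows that $f$ is a sum of $kn$ squares. This gives the lower bound. For the upper bounds, let $A\asymp I$. After multiplying by the square of an integer, we may assume that $A\geq 6I$.

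Suppose first that $n\geq 10p+6$. Write $A-5I=L\Delta L^T$ with $L$ unit lower triangular and $\Delta$ diagonal. The entries of $\Delta$ are quotients of principal minors, so $\Delta\asymp I$. It follows that $LL^T\asymp I$, and so $L^TL\asymp I$, since the two matrices have the same eigenvalues. Divide the columns of $L$ into five groups of size at most $\lceil n/5\rceil$. This gives
\[ A=(I+M_1)+\cdots+(I+M_5), \]
where $0\leq M_i\leq A$ and the image of $M_i$ is spanned by the $i$th group.

Fix $i$ and put $U=\im M_i$. Then $I+M_i=T\oplus I$ on $U\perp U^\perp$, with $T\asymp I$. Let $U'$ be as in Lemma \ref{absorb}, with $a=1$. The space $U$ has a principal submatrix of $L^TL$ as a Gram matrix, and $D\asymp I$. Hence $U\perp U'$ has a Gram matrix $\asymp I$. Choose a power of two $N$ with $p\leq N\leq 2p-1$. As
\[ 4\lceil n/5\rceil+N-1\leq \tfrac45(n+4)+2p-2\leq n, \]
Lemma \ref{unit} embeds $U\perp U'$ in $F^n$. By Witt cancellation, $U'$ embeds in $U^\perp$. Lemma \ref{absorb} now writes $I+M_i$ as a sum of two squares, so $A$ is a sum of ten.

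For arbitrary $n$ we use the following observation. Suppose that a symmetric operator $T$ satisfies $T^2-\tau T+\delta I=0$ for scalars $\tau,\delta\asymp 1$. By Lemma \ref{newton} there is $z\asymp 1$ such that $w=(z^2-\tau)/2$ satisfies $w^2\leq\delta/2$. Then
\begin{equation}\label{merge}
T=\left(\frac{T+wI}{z}\right)^2+\mu I,\qquad\text{where}\quad \mu=\frac{\delta-w^2}{z^2}\asymp 1.
\end{equation}
This applies to any $T\asymp I$ on a plane, and to any $T=\theta_1I\oplus\theta_2I$ with $\theta_1,\theta_2\asymp 1$.

Decompose $F^n$ into orthogonal cyclic subspaces for $A$, and orthogonalize a basis $v,Av,A^2v,\ldots$ of each. We obtain an orthogonal basis $v_1,\ldots,v_n$ in which $A$ is tridiagonal. Completing squares in the quadratic form of $A-2I$ gives $A-2I=\sum_j R_j$, where $R_j\geq 0$ has image in the span of $v_j$ and $v_{j+1}$ (with $v_{n+1}=0$). Each of
\[ I+\sum_{j\text{ odd}}R_j,\qquad I+\sum_{j\text{ even}}R_j \]
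is $\asymp I$ and block diagonal, with blocks of size at most $2$. By (\ref{merge}), $A$ is the sum of two squares and an operator $\asymp I$ that is diagonal in this basis. The latter consists of $n$ scalar blocks. Pairing off the blocks and using (\ref{merge}) halves their number, rounded up, at the cost of one square. After $\lceil\log_2n\rceil$ rounds there remains $\mu I_n$ with $\mu\asymp 1$.

To represent $\mu I_n$, we may rescale so that $\mu\geq 2$. Now let $N$ be the power of two with $n/2<N\leq n$. By (\ref{merge}), $I_{2N-n}\oplus\mu I_{n-N}=X^2+\mu'I_N$ with $\mu'\asymp 1$. Therefore
\[ \mu I_n=(I_{n-N}\oplus X)^2+\bigl((\mu-1)I_N\oplus 0\bigr)+\bigl(0\oplus\mu'I_N\bigr). \]
By Lemma \ref{scalar}, each of the last two terms is a sum of $\lceil p/N\rceil$ squares. The total is $3+\lceil\log_2n\rceil+2\lceil p/N\rceil\leq 4p/n+\log_2n+6$.
\end{proof}

We turn to rational function fields. The next lemma is a general position argument. The case $l=1$ of (i) is familiar from the study of ideals in real holomorphy rings \cite{kucharz}.

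\begin{lemma}\label{generic}
Let $F=\mathbb R(x_1,\ldots,x_d)$.
\begin{enumerate}
\item[(i)] If $G$ is a Gram matrix of a space of dimension $l$, then $G\asymp X^TX$ for some $(l+d)\times l$ matrix $X$ over $F$.
\item[(ii)] If $A\geq 0$ is nonzero and $r=\rho(A)-d>0$, then $A\geq\varepsilon\tr(A)P$ for a real number $\varepsilon>0$ and an orthogonal projection $P$ of rank $r$ over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a compact semialgebraic set. Let $\phi_\kappa$ be linear maps between fixed Euclidean spaces, depending polynomially on $\kappa\in\mathcal K$, and all of rank greater than $\dim\mathcal K$. The union of their kernels has smaller dimension than their common domain. So some $\Pi$ lies in no kernel, and by compactness $|\phi_\kappa(\Pi)|$ is bounded away from zero. We use this twice, recalling that taking the closure of a semialgebraic set does not raise its dimension.

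For (i), diagonalize $G$ and write the diagonal entries as sums of squares, so that $G=Y^TY$ for a rectangular matrix $Y$. Let $\mathcal K$ be the closure of the set of vectors $Y(x)v/|Y(x)v|$, where $Y(x)$ is defined and injective and $v$ is a unit vector in $\mathbb R^l$. Then $\dim\mathcal K\leq d+l-1$. On real matrices $\Pi$ with $l+d$ rows, the map $\phi_\kappa(\Pi)=\Pi\kappa$ has rank $l+d$. With $\Pi$ as above, take $X=\Pi Y$.

For (ii), put $Q=A/\tr A$, so that $0\leq Q\leq I$. Let $\mathcal K$ consist of the pairs $\kappa=(Q_0,v)$, where $Q_0$ is in the closure of the set of values of $Q$ and $v$ is a unit vector in $\mathbb R^r$. Then $\dim\mathcal K\leq d+r-1<\rho(A)$, while $\phi_\kappa(\Pi)=Q_0\Pi v$ has rank at least $\rho(A)$. Choose $\Pi$ as above, scaled so that $\Pi\Pi^T\leq I$. The matrix $Y=Q\Pi$ satisfies $Y^TY\geq\varepsilon I_r$ for some $\varepsilon>0$. Hence $P=Y(Y^TY)^{-1}Y^T$ satisfies $\varepsilon P\leq YY^T\leq Q^2\leq Q$.
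\end{proof}

From now on, let
\[ F=\mathbb R(x_1,\ldots,x_m),\qquad e=12\cdot 2^m. \]
The remaining idea is to encode the symmetry of a square root by means of an extra variable, as in spectral factorization. Give $K=F(s)$ the involution that fixes $F$ and sends $s$ to $\bar s=-s$. Its fixed field is $K_0=F(t)$, where $t=s\bar s=-s^2$. Call a hermitian form over $K$ \textit{positive} if its values on nonzero vectors are positive in every ordering of $K_0$ in which $t$ is positive. It is enough to check this on an orthogonal basis.

We shall use the following theorem of Elman and Lam \cite{el}; see also \cite[Chapter 8]{pfisterbook}. \textit{Over a real field of transcendence degree $d$ over $\mathbb R$, an anisotropic quadratic form whose signature is zero in every ordering has dimension at most $2^{d+2}$.} It leads to a hermitian analogue of the embedding results studied in \cite{blop}.

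\begin{lemma}\label{hermitian}
If $\varphi$ and $\psi$ are positive hermitian forms over $K$ and $\dim\psi\geq\dim\varphi+e$, then $\varphi$ embeds in $\psi$.
\end{lemma}

\begin{proof}
It suffices to show that a positive form $\psi$ of dimension $n>e$ represents $1$. Indeed, by scaling, such a form then represents any diagonal entry of $\varphi$, and we can split these off one at a time.

Write $1_n$ for the standard hermitian form on $K^n$. Splitting off common values for as long as possible, we get
\[ 1_n\cong\gamma\perp\alpha,\qquad \psi\cong\gamma\perp\beta, \]
where $\alpha$ and $\beta$ have no nonzero value in common. Since both are anisotropic, so is $\beta\perp-\alpha$. Diagonalize it. Viewed as a quadratic form over $K_0$, it is $\langle 1,t\rangle\otimes(\beta\perp-\alpha)$, of dimension $4\dim\alpha$. Its signature is zero in every ordering: the first factor has signature zero where $t$ is negative, and the second where $t$ is positive. Put $d=m+1$. The theorem of Elman and Lam gives $\dim\alpha\leq 2^d$.

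Each diagonal entry of $\alpha$ is positive wherever $t$ is. By Artin--Schreier theory it equals $\sigma+t\sigma'$, where $\sigma,\sigma'$ are sums of squares in $K_0$. As $t=s\bar s$, the form $\alpha$ embeds in the hermitian extension of the diagonal space $U$ over $K_0$ whose entries are all the nonzero $\sigma$ and $\sigma'$. This space has dimension $l\leq 2^{d+1}$.

Let $G$ be its Gram matrix, and take $X$ over $K_0$ as in Lemma \ref{generic}(i). Define a new form on $K_0^{l+d}=\im X\perp(\im X)^\perp$ by giving $Xv+w$ the value $v^TGv+w^Tw$. This form contains $U$, and its Gram matrix is $\asymp I$. Since $l+d\leq 3\cdot 2^d$, Theorem \ref{pf} and Lemma \ref{unit}, with $N=2^d$, embed it in the standard space of dimension $6\cdot 2^d=e$. Thus $1_e\cong\alpha\perp\alpha'$ for some $\alpha'$. Witt cancellation gives $\gamma\cong\alpha'\perp 1_{n-e}$, so $\psi$ represents $1$.
\end{proof}

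For a space $W$ over $F$, let $h(w,w')=(\bar w,w')$ be the induced hermitian form on $W(s)=W\otimes_F K$. The last lemma removes denominators in $s$. It is a version of the Cassels--Pfister theorem (compare \cite{tignol,hs}), and its proof is the lattice argument familiar from Harder's theorem on forms over polynomial rings.

\begin{lemma}\label{lattice}
Let $\Lambda\subset W(s)$ be a finitely generated $F[s]$-module with $h(\Lambda,\Lambda)\subset F[s]$. Then some isometry of $W(s)$ maps $\Lambda$ into $W[s]$.
\end{lemma}

\begin{proof}
For a submodule $\Gamma$, put $\Gamma^\#=\{w: h(\Gamma,w)\subset F[s]\}$. If $\Gamma$ is a lattice, meaning finitely generated of full rank, then so is $\Gamma^\#$, and $\Gamma^{\#\#}=\Gamma$. The lattice $\Lambda_0=W[s]$ satisfies $\Lambda_0^\#=\Lambda_0$. Consider the lattice
\[ \Lambda_1=\Lambda+(\Lambda+\Lambda_0)^\#=\Lambda+(\Lambda^\#\cap\Lambda_0). \]
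Since $\Lambda\subset\Lambda^\#$, the modular law gives $\Lambda_1^\#=\Lambda^\#\cap(\Lambda+\Lambda_0)=\Lambda_1$. So the Gram matrix of any basis of $\Lambda_1$ is invertible over $F[s]$.

Expanding at infinity, write a nonzero $w\in W(s)$ as $s^{\deg w}w^\circ$ plus terms of lower degree, with $0\neq w^\circ\in W$. As $(w^\circ,w^\circ)\neq 0$, we have
\begin{equation}\label{degree}
\deg h(w,w)=2\deg w.
\end{equation}
In particular, nonzero elements of $\Lambda_1$ have nonnegative degree. Choose a basis $w_j$ of $\Lambda_1$ for which the sum of the degrees $d_j$ is least. The vectors $w_j^\circ$ are independent. Otherwise, take a relation $\sum c_jw_j^\circ=0$ and an index $i$ with $c_i\neq 0$ and $d_i$ maximal; replacing $w_i$ by $\sum c_js^{d_i-d_j}w_j$ would lower the sum.

It follows that $\det h(w_i,w_j)$ has degree $2\sum d_j$. This determinant is constant, so every $d_j$ is zero. Each $h(w_i,w_j)$ is then a polynomial of degree at most zero, and therefore equals $(w_i^\circ,w_j^\circ)$. The $K$-linear map $w_j\mapsto w_j^\circ$ is the required isometry.
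\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $A\geq 0$ be any symmetric $n\times n$ matrix over $F$. The hermitian form with matrix $A+tI=A-s^2I$ is positive. By Lemma \ref{hermitian}, there is an $(n+e)\times n$ matrix $M(s)$ over $K$ with
\[ M(-s)^TM(s)=A-s^2I. \]
By Lemma \ref{lattice}, applied to the module generated by the columns, we may assume that $M(s)$ is polynomial in $s$. By (\ref{degree}), it has the form $M_0+sM_1$. Comparing coefficients gives
\[ M_0^TM_0=A,\qquad M_0^TM_1=M_1^TM_0,\qquad M_1^TM_1=I. \]
Thus $B=M_1^TM_0$ is symmetric, and
\[ A-B^2=M_0^T(I-M_1M_1^T)M_0. \]
The middle factor is an orthogonal projection of rank $e$. So $A-B^2\geq 0$, and its rank is at most $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
First note that a space $U'$ over $F$ embeds in every space $W$ of dimension at least $\dim U'+e$. Indeed, Lemmas \ref{hermitian} and \ref{lattice} give an embedding $U'(s)\to W(s)$ that maps $U'$ into $W[s]$, and by (\ref{degree}) the image of $U'$ lies in $W$.

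Let $r\geq 4e$ be the rank of $P$. The preceding proof, applied to $(A-P)/b$, gives
\[ A=P+R+bZ^2, \]
where $Z$ is symmetric and $R\geq 0$ has rank at most $e$. The operator $P+R$ is the identity on $W=\im P\cap\ker R$, and $\dim W\geq r-e\geq 3e$. Let $U$ be the orthogonal complement of $W$ in $\im(P+R)$. Then $\dim U\leq (r+e)-(r-e)=2e$, and
\[ P+R=T\oplus I_W\oplus 0, \]
where $T$ is an invertible operator on $U$ with $0\leq T\leq cI$. Since $\dim W\geq\dim U+e$, the space $U'$ of Lemma \ref{absorb} embeds in $W$. That lemma gives $P+R=X^2+aY^2$, with $X$ and $Y$ extended by zero on $\ker(P+R)$.
\end{proof}

This completes the proof of Theorem \ref{main}. Unlike those in \cite{hn}, our squares cannot be required to commute. Commuting symmetric matrices whose squares add up to $f\diag(1,2,\ldots,n)$, with $f\neq0$, must be diagonal, so there are at least as many as the scalar $f$ requires. We finish with four examples on the sharpness of Theorem \ref{main}.

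\begin{example}
Two squares do not suffice, even when the trace is comparable to a square. Let $n$ be odd and
\[ A=fI_n,\qquad f=1+x_1^4+\cdots+x_m^4. \]
Then $\rho(A)=n$ and $f\asymp(1+x_1^2+\cdots+x_m^2)^2$. Suppose that $A=B^2+C^2$. On $F(i)^n$, where $i^2=-1$ and a bar now denotes complex conjugation, consider the conjugate-linear map $\sigma(v)=(B+iC)\bar v$. Its square is $fI+i(CB-BC)$. The skew-symmetric matrix $CB-BC$ has a kernel of odd dimension $q$. This kernel is the $f$-eigenspace of $\sigma^2$, so $\sigma$ preserves it. Taking determinants there gives $f^q=g\bar g$ for some $g\in F(i)$. But $f$ is irreducible over $\mathbb C$ for $m\geq 2$, and so it divides $g\bar g$ to an even order, a contradiction. Hence $A$ needs exactly three squares for odd $n\geq 2^{m+6}$. \qed
\end{example}

\begin{example}
Let $2\leq q\leq m$ and consider the $n\times n$ matrix
\[ A=\lambda\diag(q+1,1,\ldots,1),\qquad \lambda=1+x_1^2+\cdots+x_q^2. \]
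Here $\rho(A)=n$, so $A$ is a sum of $q+1$ squares for $n\geq 2^{m+6}$. We claim that it is never a sum of $q$ squares $B_1^2,\ldots,B_q^2$. By giving general real values to the other variables, we may assume that $m=q$. Let $b_j$ be the first entry of the first column of $B_j$, and let $v_j$ be the rest of that column. The lower right block gives $v_jv_j^T\leq\lambda I$, so $v_j^Tv_j\leq\lambda$. The upper left entry then gives
\[ \lambda\leq b_1^2+\cdots+b_q^2\leq (q+1)\lambda. \]
This is impossible, by an argument of the kind used by Swan \cite{swan} and Kucharz \cite{kucharz}. The rational vectors $h_j=b_j\lambda^{-1}(1,x_1,\ldots,x_q)$ satisfy $1\leq\sum|h_j|^2\leq q+1$. By resolution of singularities, there is a birational morphism $\pi:V\to\mathbb P^q$, with $V$ smooth and projective over $\mathbb R$, on which all their coordinates extend to morphisms to $\mathbb P^1$. The real points of a dense Zariski open set are dense in $V(\mathbb R)$. So the $h_j$ are bounded and continuous on $V(\mathbb R)$, and they have no common zero. They are sections of $\pi^*L$, where $L$ is the tautological line bundle. Thus the sum of $q$ copies of $\pi^*L$ has a nowhere vanishing section, and its top Stiefel--Whitney class $\pi^*w_1(L)^q$ is zero. However, $w_1(L)^q\neq 0$ on $\mathbb P^q(\mathbb R)$ and $\pi$ has degree one modulo $2$, a contradiction. \qed
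\end{example}

\begin{example}
The rank in (a) cannot be lowered below $2^{m-1}$. Let $A$ be the diagonal matrix of size $n=2^m$ with entries $\prod_{j\in S}(1+x_j^2)$, for $S\subset\{1,\ldots,m\}$. If $A=B^2+R$ with $R$ of rank $r$, then the vectors $v\oplus Bv$ with $Rv=0$ form a totally isotropic subspace of dimension $n-r$ for the form $A\oplus(-I)$. Over $\mathbb C(x_1,\ldots,x_m)$ the form $-I$ is hyperbolic. The form $A$ is anisotropic there, by Springer's theorem \cite[Chapter VI]{lam} applied successively to the valuations at $x_j=i$. So the Witt index of $A\oplus(-I)$ is $n/2$, and $r\geq 2^{m-1}$. \qed
\end{example}

\begin{example}
Large size alone is not enough for (b) or (c). The matrix $\diag(f,0,\ldots,0)$ needs as many squares as $f$, which may be $m+2$ or more. For a nonsingular example, let $g\in\mathbb R(x_1,\ldots,x_{m-1})$ satisfy $0<g\leq 1$, let $r\geq 1$, and put
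\[ A=I_r\oplus(g)\oplus y^2I_{n-r-1},\qquad y=\frac{x_m}{1+x_m^2}. \]
Then $\tr A\asymp 1$ and $\rho(A)\geq r$. If $A=B_1^2+\cdots+B_k^2$, the entries of the $B_j$ are bounded, so they have no pole along $x_m=0$. On that hyperplane their last $n-r-1$ rows and columns vanish. Hence $g$ is a sum of $k(r+1)$ squares.

By Cassels' theorem \cite{cassels}, $g=(1+x_1^2+\cdots+x_{m-1}^2)^{-1}$ needs $m$ squares. Taking $r=1$ gives $k\geq m/2$, however large $n$ is. More generally, every nonzero sum of squares $f$ is a square multiple of $g=f/(1+f)^2\leq 1$. So if (c) held with a threshold $r$ in place of $2^{m+6}$, then every nonnegative polynomial in $m-1$ variables would be a sum of $3r+3$ squares of rational functions. \qed
\end{example}

\end{document}
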